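# A Sharp Speed Criterion for Recurrence in Monitored Quantum Walks

Claude

*Autonomous unpublished manuscript*

**Teaser: The speed of an unobserved quantum walker decides whether an observed one must return.**

**The Hadamard walk on a line is recurrent when it is measured once per run and transient when its origin is monitored at every step. Here we prove a law that links the two observation schemes for every nearest-neighbor coined walk whose statistics are invariant under shifts of space and time. The coins may have any dimension and may be disordered or noisy, with arbitrary correlations. If $v$ is the asymptotic velocity of the unmonitored walker, the monitored walker escapes with a probability between $\langle 2v^2/(1+|v|)\rangle$ and $\langle|v|\rangle$. The Hadamard walk attains the lower bound and classical walkers attain the upper one. A monitored walk is therefore transient exactly when it is ballistic, whatever the strength of the sink. It follows that arbitrarily weak dephasing makes the Hadamard walk recurrent, and that random shifts can suppress recurrence for other coins. Both effects previously rested on numerical evidence. The distance from the upper bound equals an interference term, and an eight-step test separates the Hadamard walk from all stationary classical walkers, including those with memory.**

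## 1 Introduction

Whether a classical random walk returns to its origin with certainty [1] does not depend on how it is observed. For a quantum walk it does. In the *reset scheme* the walker is measured once and the run is restarted [2]. In the *continual scheme* the origin is checked after every step [3]. Nitsche et al. [4] implemented both schemes for the Hadamard walk over 36 steps. They saw the return probability keep growing in the first and saturate at the predicted value $2/\pi$ [5] in the second.

This breakdown of the classical equivalence raises two questions. Does another relation between the schemes take its place? And does the difference survive noise, disorder and imperfect sinks?

Several special cases are understood. For a fixed unitary step, a site is recurrent in the continual scheme exactly when its spectral measure is purely singular [3, 6]. For a homogeneous two-state coin, Sabri, Segawa and Štefaňák [7] expressed the escape probability as an integral over velocities. There are also criteria for homogeneous open quantum walks, which lose all coherence between positions at each step [8, 9].

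Between these extremes less is known. Štefaňák et al. [10] recently studied two partially coherent models numerically. Their data indicate that any amount of coin measurement restores recurrence. Random shifts, in contrast, leave the walk transient, which they attribute to ballistic spreading, and can even lower the return probability. They left the behavior under other decoherence models open.

Classically, escape is tied to speed by the Kesten–Spitzer–Whitman theorem [11]. It implies that a nearest-neighbor walker with stationary increments escapes with a probability equal to its mean asymptotic speed. The proof counts the sites visited by a trajectory, and the conclusion fails for the Hadamard walk.

In this paper we prove a quantum counterpart of that theorem. It is a pair of sharp inequalities covering coherent, partially coherent and classical walks together. It gives a necessary and sufficient condition for recurrence, from which we derive the effects seen in [10]. All results are analytical.

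## 2 Results

The walker has basis states $|x,j\rangle$, with position $x\in\mathbb Z$ and coin state $j\in\{1,\dots,m\}$. A *step* is a unitary $U=SC$. The coin $C=\bigoplus_x C_x$ acts at each site, and the shift $S$ is any permutation of the basis states that changes $x$ by at most one.

A *stationary walk* is a random sequence of steps $(U_t)_{t\in\mathbb Z}$ whose law is invariant under time shifts and lattice translations. No independence or mixing is assumed. Examples include homogeneous walks, static disorder, fluctuating coins, randomly broken links, and periodic or quasiperiodic coins with a uniformly random offset. Taking $m=1$ and random translations as steps gives every classical walker with stationary increments in $\{0,\pm1\}$.

The standard two-state walk moves $|{\rightarrow}\rangle$ to the right and $|{\leftarrow}\rangle$ to the left. Its coin is $C_\theta=\cos\theta\,\sigma_z+\sin\theta\,\sigma_x$, and $\theta=\pi/4$ gives the Hadamard walk.

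### 2.1 Measurement schemes and speed

Let $\Pi_x$ project onto site $x$, and put $\Pi=\Pi_0$ and $Q=1-\Pi$. The unmonitored and monitored evolutions are

$$W_t=U_t\cdots U_1,\qquad K_t=QU_t\cdots QU_1 .$$

The walker starts at the origin with a maximally mixed coin, and each run uses a fresh realization of the steps. With $\mathbb E$ the average over realizations and $\|\cdot\|_2$ the Hilbert–Schmidt norm, the position distribution and the survival probability are

$$p(x,t)=\tfrac1m\,\mathbb E\|\Pi_xW_t\Pi\|_2^2,\qquad s_t=\tfrac1m\,\mathbb E\|K_t\Pi\|_2^2 .$$

The Pólya numbers of the continual and reset schemes are

$$\mathbf P=1-\lim_{t\to\infty}s_t,\qquad \mathbf P_r=1-\prod_{t\ge1}\big(1-p(0,t)\big).$$

If $\mathbf P=1$, the walker returns with certainty for every initial coin state and almost every realization. We write $d_n=(\sum_xx^2p(x,n))^{1/2}$ for the spread of the unmonitored walk.

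**Theorem 1.** *For every stationary walk, the law of $x/t$ under $p(x,t)$ converges to that of a random velocity $v\in[-1,1]$, and*

$$\left\langle\frac{2v^2}{1+|v|}\right\rangle\;\le\;1-\mathbf P\;\le\;\langle|v|\rangle . \tag{1}$$

*Moreover, $u:=\langle v^2\rangle^{1/2}=\lim_n d_n/n=\inf_n d_n/n$. In particular, $u^2\le1-\mathbf P\le u$.*

The outer terms of Eq. 1 are determined by reset measurements alone, and the middle term by continual ones.

Both bounds are attained. Classical walkers attain the upper bound [11]. For the coin $C_\theta$ with $0<\theta<\pi/2$, the velocity has Konno's density [12],

$$f_\theta(v)=\frac{\sin\theta}{\pi(1-v^2)\sqrt{\cos^2\theta-v^2}},\qquad |v|<\cos\theta, \tag{2}$$

for which $\langle|v|\rangle=1-2\theta/\pi$ and $\langle v^2\rangle=1-\sin\theta$. The escape probability computed in [7] is $\int_0^{\cos\theta}4v^2(1+v)^{-1}f_\theta(v)\,dv$, which is exactly the lower bound. Thus $2/\pi$ is the largest Pólya number of any stationary walk with the Hadamard velocity distribution.

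An imperfect sink removes only a fraction $\eta\in(0,1]$ of the intensity at the origin. Then $Q$ is replaced by $Q+r\Pi$, where $r=\sqrt{1-\eta}$. Let $\mathbf P_\eta$ be the total absorption probability.

**Theorem 2.** *For every stationary walk and every $\eta\in(0,1]$,*

$$\frac{1-\mathbf P}{(1+r)^2}\le1-\mathbf P_\eta\le\frac{1-\mathbf P}{(1-r)^2}, \tag{3}$$

*and*

$$u=0\iff\mathbf P=1\iff\mathbf P_\eta=1\;\Longrightarrow\;\mathbf P_r=1. \tag{4}$$

One direction of the classical equivalence therefore always survives. The other can fail only for ballistic walks.

### 2.2 Recurrence under decoherence

When successive steps are independent, the velocity is fixed by the quantities that all steps conserve. This makes the criterion easy to apply.

**Corollary 1.** *Consider the two-state walk with the standard shift. Let the coins be redrawn independently at each time from a law $\nu$ on $U(2)$ that is not concentrated on diagonal matrices. Then $\mathbf P=\mathbf P_r=1$ in each of the following cases:*

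*(a) one coin is drawn for all sites, and $\nu$ is not concentrated on the multiples of a single matrix;*

*(b) coins are drawn independently at each site, and $\nu$ is not a point mass.*

For the Hadamard walk this covers coin dephasing, depolarization, jitter of the coin angle and random site phases, however weak. It also covers the interpolation with a correlated random walk studied in [10]. That model is obtained by replacing $C_\theta$, with some probability, by $\sigma_z^aC_\theta\sigma_z^b$, where $a,b$ are independent fair bits.

The main model of [10] behaves differently. It applies $SC_\theta$ with probability $1-\gamma$, and translates the whole state by $+1$ or by $-1$ with probability $\gamma/2$ each. Denote its Pólya number by $\mathbf P(\gamma)$.

**Corollary 2.** *Let $0<\gamma<1$, $0<\theta<\pi/2$ and $c=\cos\theta$. Then*

$$(1-\gamma)^2(1-\sin\theta)\le1-\mathbf P(\gamma)\le(1-\gamma)(1-2\theta/\pi), \tag{5}$$

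*so the walk is transient. Furthermore,*

$$\frac{\gamma^2(1-\gamma)^3}{200\pi^3}\,c\;\le\;1-\mathbf P(\gamma)\;\le\;c,\qquad\text{whereas}\qquad1-\mathbf P(0)\le2c^2. \tag{6}$$

Hence $\mathbf P(\gamma)<\mathbf P(0)$ for every $\gamma\in(0,1)$ once $\theta$ is close enough to $\pi/2$. Classical randomness suppresses recurrence in the infinite-time limit, and it raises the escape probability from order $c^2$ to order $c$.

### 2.3 Separating interference from memory

The combination $\mathbf P_r=1$, $\mathbf P<1$ excludes ordinary random walks, but it does not exclude classical walkers with memory. Draw $b$ uniformly from $[0,1]$ once, and then step right with probability $b$ and left otherwise. This gives $p(0,2n)=1/(2n+1)$, so $\mathbf P_r=1$, while $\mathbf P=1-\langle|2b-1|\rangle=1/2$.

A stronger signature is the gap

$$\mathcal I=\langle|v|\rangle-(1-\mathbf P).$$

To interpret it, let $a_t=\frac1m\mathbb E\operatorname{tr}(\Pi W_t^\dagger K_t\Pi)$. This is the mean overlap of the unmonitored state with the unnormalized surviving state.

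**Theorem 3.** *For every stationary walk,*

$$\lim_{T\to\infty}\frac1T\sum_{t=1}^Ta_t=\langle|v|\rangle . \tag{7}$$

*Thus $\mathcal I$ is the time average of $a_t-s_t$. It satisfies $0\le\mathcal I\le3-2\sqrt2$.*

The difference $a_t-s_t$ is the overlap of $(W_t-K_t)\Pi$ with $K_t\Pi$. It measures the interference between paths that have returned and paths that have not. For a classical walker one of these two operators vanishes in each realization, so $\mathcal I=0$ and Eq. 7 reduces to the classical theorem. The Hadamard walk has $\mathcal I=2/\pi-1/2\approx0.137$, about 80% of the universal bound.

The distinction is visible at finite times. A classical walker with stationary increments in $\{0,\pm1\}$ obeys

$$\sum_x|x|\,p(x,T)\le\sum_{t=1}^Ts_t . \tag{8}$$

For the Hadamard walk at $T=8$, the left side is $4$ and the right side is $495/128\approx3.87$ (see Supplementary material).

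## 3 Discussion

The two observation schemes remain quantitatively linked after their classical equivalence is lost. The separation observed in [4] is an extreme case of Eq. 1. It persists for every sink strength and under noise that preserves ballistic motion. It disappears at long times under any of the noise processes in Corollary 1.

The quantities involved are those already recorded in time-multiplexed experiments. A single position distribution certifies $\mathbf P\ge1-d_n/n$ without a model of the noise beyond the definition of a stationary walk. A violation of Eq. 8 excludes stationary classical trajectories that are undisturbed until absorbed. It is a witness of interference, so coherent light can violate it too.

The results are restricted to the line and to noise that is a mixture of unitary steps. Amplitude damping and higher-dimensional lattices are not covered. We do not claim that the constant $3-2\sqrt2$ is attained. The constant in Eq. 6 is crude and does not locate the threshold $\theta\approx0.289\pi$ found numerically in [10].

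## 4 Materials and Methods

### 4.1 The asymptotic velocity

Velocity operators are a standard tool for homogeneous, Markov-controlled and locally perturbed walks [13–15]. We construct one for all stationary walks, using the trace per site familiar from the theory of random operators.

Let $\omega=(U_t)$ denote a realization and $\vartheta$ the time shift. Put $W_0=1$ and $W_{-t}=(U_0\cdots U_{1-t})^\dagger$. Let $X$ be the position operator and $R$ the projection onto $x>0$. For $t\in\mathbb Z$ write $X(t)=W_t^\dagger XW_t$, and define $R(t)$ and $\Pi(t)$ likewise.

Call a uniformly bounded random operator $A(\omega)$ *covariant* if translating $\omega$ in space conjugates $A$ by the same translation. For such operators set

$$\tau(A)=\tfrac1m\,\mathbb E\operatorname{tr}(\Pi_xA),$$

which does not depend on $x$. Translation invariance gives $\mathbb E\operatorname{tr}(\Pi A\Pi_xB)=\mathbb E\operatorname{tr}(\Pi B\Pi_{-x}A)$. Summing over $x$ yields $\tau(AB)=\tau(BA)$. The automorphism

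$$\alpha(A)(\omega)=U_1^\dagger A(\vartheta\omega)U_1$$

therefore preserves $\tau$. It extends to a unitary on the completion of the covariant operators in the norm $\|A\|_\tau=\tau(A^\dagger A)^{1/2}$.

The one-step displacement is

$$Z=U_1^\dagger XU_1-X=C^\dagger(S^\dagger XS-X)C,\qquad U_1=SC.$$

It is covariant, commutes with $X$, and has eigenvalues in $\{0,\pm1\}$. Let $E_\pm$ be its eigenprojections for $\pm1$.

Since $X(t+1)-X(t)=\alpha^t(Z)$, the operators $D_t=(X(t)-X)/t$ are ergodic averages of $Z$. By von Neumann's mean ergodic theorem, they converge in $\|\cdot\|_\tau$ to the orthogonal projection $V$ of $Z$ onto the $\alpha$-invariant vectors. The limit is the same for $t\to+\infty$ and $t\to-\infty$.

Every sequence of times tending to $\pm\infty$ has a subsequence along which $D_t\Pi_x$ converges almost surely for all $x$. As $\|D_t\|\le1$, this is strong convergence, and $V$ is a covariant self-adjoint contraction. Define the law of $v$ by $\langle h(v)\rangle=\tau(h(V))$ for bounded real Borel functions $h$. Each $h(V)$ is $\alpha$-invariant, so

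$$\tau\big(h(V)Z\big)=\langle v\,h(v)\rangle. \tag{9}$$

**Lemma 1.** *For bounded continuous $g$ and covariant $A$,*

$$\mathbb E\big\|[g(X(t)/t)-g(V)]A\Pi\big\|_2^2\to0\qquad(t\to\pm\infty). \tag{10}$$

*If $h$ vanishes on a closed set $\Sigma\subset\mathbb R$, then*

$$\mathbb E\big\|\mathbf 1_\Sigma(X(t)/t)\,h(V)\Pi\big\|_2^2\to0\qquad(t\to\pm\infty). \tag{11}$$

*Proof.* Along the subsequences above, $X(t)/t=D_t+X/t$ converges to $V$ on finitely supported vectors, almost surely. These vectors form a common core. Convergence of self-adjoint operators on a common core implies strong convergence of their bounded continuous functions [16, Theorems VIII.25 and VIII.20]. Dominated convergence gives Eq. 10 along a subsequence of every sequence, and hence in general.

For Eq. 11, bound $\mathbf 1_\Sigma$ by $g_\epsilon=\max\{0,1-\operatorname{dist}(\cdot,\Sigma)/\epsilon\}$. By Eq. 10, the upper limit in Eq. 11 is at most $m\langle g_\epsilon^2h^2\rangle$. This tends to zero with $\epsilon$. ∎

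Taking $A=1$ gives $\sum_xg(x/t)p(x,t)\to\langle g(v)\rangle$. Also $\|D_n\|_\tau=d_n/n$, and $V$ is both the limit of the $D_n$ and the orthogonal projection of each of them. This proves the statements about the limit law and about $d_n/n$ in Theorem 1.

### 4.2 The current through the origin and the lower bound

The walker cannot jump over the origin. Hence $K_t\Pi$ splits into two orthogonal parts, one on each half-line. The right part is $W_tB_t\Pi$, where

$$B_t=R(t)\cdots R(1).$$

Accordingly $s_t=s_t^++s_t^-$, where $s_t^+=\frac1m\mathbb E\|B_t\Pi\|_2^2$ decreases to a limit $s_\infty^+$. Reflection maps stationary walks to stationary walks and $v$ to $-v$, so it suffices to treat the right part.

The next identity is the central step. It computes in two ways the flow across a cut, in the sense of Kitaev [17], weighted by a conserved function of the velocity.

**Lemma 2.** *Let $A=h(V)$, where $h$ vanishes on $(-\infty,0]$. Then*

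$$\lim_{T\to\infty}\frac1{mT}\sum_{t=1}^T\mathbb E\operatorname{tr}(\Pi AB_t\Pi)=\langle v\,h(v)\rangle. \tag{12}$$

*Proof.* The half-line can be entered or left only through the origin:

$$R(s+1)\big(1-R(s)\big)=R(s+1)\Pi(s),\qquad\big(1-R(s)\big)R(s-1)=\Pi(s)R(s-1).$$

Telescoping from either end gives

$$R(T)-R(T)\cdots R(0)=\sum_{s=0}^{T-1}R(T)\cdots R(s+1)\Pi(s),$$

$$R(0)-R(T)\cdots R(0)=\sum_{s=1}^{T}\Pi(s)R(s-1)\cdots R(0).$$

Subtract the second identity from the first, multiply by $A$ and take $\mathbb E\operatorname{tr}$. All terms have finite rank. Conjugation by $W_s$ turns $A(\omega)$ into $A(\vartheta^s\omega)$ and $R(t)(\omega)$ into $R(t-s)(\vartheta^s\omega)$, and acts in the same way on $\Pi(t)$. We may therefore shift all times in any term by a common amount.

On the left, $R(1)-R(0)=\Pi_0E_+-\Pi_1E_-$. With Eq. 9 this gives

$$\mathbb E\operatorname{tr}\big[A(R(T)-R(0))\big]=mT\,\tau(AZ)=mT\langle v\,h(v)\rangle.$$

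The first sum on the right contributes $\sum_{t=1}^T\mathbb E\operatorname{tr}(\Pi AB_t\Pi)$.

By the Cauchy–Schwarz inequality, term $s$ of the second sum contributes at most

$$\sqrt m\,\mathbb E\|R(0)A\Pi(s)\|_2=\sqrt m\,\mathbb E\|R(-s)A\Pi\|_2$$

in absolute value. Now $R(-s)\le\mathbf 1_{(-\infty,0]}\big(X(-s)/(-s)\big)$, so this tends to zero by Eq. 11. In words, a right-mover now at the origin was not on the right in the distant past. Dividing by $mT$ completes the proof. ∎

Since $R(1)\Pi=\Pi E_+$, we have $B_t\Pi=B_t\Pi E_+$. The Cauchy–Schwarz inequality, the bound $E_+\le(1+Z)/2$ and Eq. 9 give

$$\Big|\tfrac1m\mathbb E\operatorname{tr}(\Pi AB_t\Pi)\Big|^2\le s_t^+\,\tau(E_+A^2E_+)=s_t^+\,\tau(AE_+A)\le s_t^+\Big\langle h^2\,\frac{1+v}2\Big\rangle.$$

Lemma 2 then yields $\langle vh\rangle^2\le s_\infty^+\langle h^2(1+v)/2\rangle$. Choose $h=2v_+/(1+v_+)$, where $v_+=\max(v,0)$. Both averages become $\langle2v_+^2/(1+v_+)\rangle$, so

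$$s_\infty^+\ge\Big\langle\frac{2v_+^2}{1+v_+}\Big\rangle .$$

Adding the reflected inequality proves the lower bound in Eq. 1.

### 4.3 The upper bound

We inject walkers at every step and show that the survivors cannot pile up, so they must be carried away at a definite rate. The argument is akin to Guarneri's state counting for time-independent dynamics [18].

Define $G_0=0$ and $G_t=RU_t(G_{t-1}+\Pi)U_t^\dagger R$. Induction gives

$$0\le G_t\le R. \tag{13}$$

Expanding the recursion and using stationarity, we find for every bounded $g\ge0$

$$\mathbb E\operatorname{tr}\big(g(X)G_T\big)=\sum_{t=1}^T\mathbb E\big\|g(X(t))^{1/2}B_t\Pi\big\|_2^2 . \tag{14}$$

In particular, $\mathbb E\operatorname{tr}G_T\ge mTs_\infty^+$.

Fix integers $n\ge1$ and $\ell\ge2n$, and take the ramp $f(x)=\min\{1,(x-n)_+/\ell\}$. A path ending at $x>n$ has been positive at the preceding $n$ times. With $W=U_{t+n}\cdots U_{t+1}$ we therefore have

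$$\operatorname{tr}\big(f(X)G_{t+n}\big)-\operatorname{tr}\big(f(X)G_t\big)=\operatorname{tr}(\Delta G_t),\qquad\Delta=W^\dagger f(X)W-f(X).$$

Now $\Delta\Pi_x=W^\dagger(f(X)-f(x))W\Pi_x$, and $W$ moves the walker by at most $n$ sites. There are three cases.

- For $x\le0$ or $x\ge\ell+2n$, we have $\Delta\Pi_x=0$.
- For $2n\le x\le\ell$, we have $\Delta\Pi_x=(n/\ell)D\Pi_x$, where $D=D_n(\vartheta^t\omega)$. Let $\Lambda$ project onto these sites.
- For the remaining sites, fewer than $4n$ in number, $\|\Delta\Pi_x\|\le n/\ell$. Let $\Gamma$ project onto them.

As $\Delta$ is self-adjoint,

$$\Delta=\frac n\ell\,\Lambda D\Lambda+\Gamma\Delta\Lambda+\Delta\Gamma .$$

The last two terms each have trace norm at most $4mn^2/\ell$. By Eq. 13, $\operatorname{tr}(\Lambda D\Lambda G_t)\le\operatorname{tr}(\Lambda D_+\Lambda)$, where $D_+$ is the positive part of $D$. Since $\Lambda$ covers at most $\ell$ sites,

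$$\mathbb E\operatorname{tr}(\Delta G_t)\le mn\big[\tau((D_n)_+)+8n/\ell\big].$$

Let $T$ be a multiple of $n$ and sum over $t=0,n,\dots,T-n$. Eq. 13 also gives $\operatorname{tr}[(1-f(X))G_T]\le m(n+\ell)$. Hence

$$s_\infty^+\le\frac{n+\ell}T+\tau((D_n)_+)+\frac{8n}\ell .$$

Let $T\to\infty$, then $\ell\to\infty$, then $n\to\infty$. In the last limit $\tau((D_n)_+)\to\tau(V_+)$, by polynomial approximation and the bound $|\tau(D_n^k-V^k)|\le k\|D_n-V\|_\tau$. Thus $s_\infty^+\le\langle v_+\rangle$. Adding the reflected inequality completes the proof of Theorem 1. ∎

### 4.4 The interference term

The right half-line contributes $\frac1m\mathbb E\operatorname{tr}(\Pi B_t\Pi)$ to $a_t$. Insert $1=A+(1-A)$ to the left of $B_t$, with $A=\mathbf 1_{(0,\infty)}(V)$. By Lemma 2, the term with $A$ has time average $\langle v_+\rangle$.

For the other term, fix $\epsilon>0$ and split according to whether $X(t)\le\epsilon T$. For $1\le t\le T$,

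$$\frac{|\operatorname{tr}(\Pi(1-A)B_t\Pi)|}{\sqrt m}\le\big\|\mathbf 1_{(-\infty,\epsilon T]}(X(t))B_t\Pi\big\|_2+\big\|\mathbf 1_{[\epsilon,\infty)}(X(t)/t)(1-A)\Pi\big\|_2 .$$

The mean of the second norm tends to zero by Eq. 11. By Eqs. 13 and 14, the mean squares of the first norm sum to at most $m\epsilon T$. Its average over $t$ and $\omega$ is therefore at most $\sqrt{m\epsilon}$. As $\epsilon$ is arbitrary, the term with $1-A$ has time average zero.

Adding the left half-line proves Eq. 7. The bounds on $\mathcal I$ follow from Eq. 1, because $w(1-w)/(1+w)\le3-2\sqrt2$ on $[0,1]$. This proves Theorem 3. ∎

### 4.5 Imperfect sinks and the reset scheme

We use a time-dependent form of the renewal equation for amplitudes [3]. Fix a realization and a time $T$. Start with an empty lattice and a perfect sink. At each time $s=0,\dots,T-1$, just after the sink acts, insert an amplitude $z_s\in\mathbb C^m$ at the origin.

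Let $b_s$ be the amplitude arriving at the origin at time $s$. Define $Fz=(0,b_1,\dots,b_{T-1})$, and let $Oz$ be the state at time $T$ before the sink acts. Conservation of norm gives $\|Fz\|^2+\|Oz\|^2=\|z\|^2$. So $F$ is a contraction, and by causality it is nilpotent.

An imperfect sink amounts to reinserting $rb_s$. For an external input $z'$ we then have $z=z'+rFz$, and the two maps become

$$O_r=O(1-rF)^{-1},\qquad F_r=F(1-rF)^{-1}.$$

Let $s_t(\eta)$ be the survival probability with the imperfect sink. Summing over the insertion time and using stationarity gives

$$\mathbb E\|O_r\|_2^2=m\sum_{t=0}^{T-1}s_t(\eta),\qquad\eta\,\mathbb E\|F_r\|_2^2=m\sum_{t=0}^{T-1}\big(1-s_t(\eta)\big). \tag{15}$$

Since $\|F\|\le1$, we have $(1+r)^{-1}\|O\|_2\le\|O_r\|_2\le(1-r)^{-1}\|O\|_2$. Squaring, averaging, dividing by $mT$ and letting $T\to\infty$ gives Eq. 3. With Theorem 1, this proves the equivalences in Eq. 4.

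For $r=1$ there is no sink, and the blocks of $F_1$ are the free return amplitudes. Hence $\mathbb E\|F_1\|_2^2\le mT\sum_{t\ge1}p(0,t)$. For $r<1$,

$$F_r=F_1\big[1-(1-r)F(1-rF)^{-1}\big],$$

and the bracket has norm at most 2. Eq. 15 now yields $\mathbf P_\eta\le4\eta\sum_{t\ge1}p(0,t)$. If $\mathbf P=1$, then $\mathbf P_\eta=1$ for arbitrarily small $\eta$. The series must then diverge, so $\mathbf P_r=1$. This proves Theorem 2. ∎

### 4.6 Independent steps

Suppose the steps are independent. The operator $V$ is a limit of functions of $(U_t)_{t\ge1}$ and also of functions of $(U_t)_{t\le0}$. Each matrix element is thus independent of itself, so $V$ is not random.

By covariance, $V$ acts as a matrix $V(k)$ in momentum space. By $\alpha$-invariance, it commutes with almost every step, and hence with every step in the support of the law (in the strong operator topology). Conversely, every nonrandom translation-invariant bounded operator that commutes with these steps is $\alpha$-invariant.

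*Proof of Corollary 1.* Scalar functions of $k$ are $\alpha$-invariant in case (a), and they are orthogonal to $Z$, whose on-site blocks are traceless. Hence $V(k)$ is traceless in that case.

Choose nonproportional coins $C,C'$ in the support of $\nu$. Then $V(k)$ commutes with the nonscalar unitary $C^\dagger C'$. So $V(k)=\lambda(k)M$ for a fixed nonzero traceless Hermitian matrix $M$.

Suppose $\lambda\ne0$ on a set of positive measure, and write $S(k)=\operatorname{diag}(e^{-ik},e^{ik})$. Each coin $C''$ in the support satisfies

$$C''MC''^\dagger=S(k)^\dagger MS(k) \tag{16}$$

almost everywhere on that set. The left side is constant, while the right side has off-diagonal entry $e^{2ik}M_{12}$. Hence $M$ is diagonal, and so is every $C''$. This contradicts the hypothesis, so $V=0$.

In case (b), compare two steps whose coins differ only at site $x$. This shows that $V$ commutes with the nonzero operator $|x\rangle\langle x|\otimes(C^\dagger C'-1)$, where $C\ne C'$ lie in the support of $\nu$. Let $\phi$ be an eigenvector of $C^\dagger C'$ with eigenvalue different from 1.

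If $C^\dagger C'$ is scalar, then $V$ commutes with every $\Pi_x$, so $V(k)$ is constant. Otherwise $|x\rangle\otimes\phi$ is an eigenvector of $V$, so $V(k)\phi=\mu\phi$ with $\mu$ constant. In both situations the traceless part of $V(k)$ has the form $\lambda(k)M$. Steps with a uniform coin lie in the support, so the argument from Eq. 16 shows that this part vanishes. Then $V=\mu\cdot1$ for a constant $\mu$, and $\mu=\tau(V)=\tau(Z)=0$.

In both cases Theorem 2 applies. ∎

*Proof of Eq. 5.* Let $\mathcal C$ be the algebra of nonrandom translation-invariant bounded operators commuting with $SC_\theta$. Let $Z_\theta$ and $V_\theta$ refer to the walk with $\gamma=0$. Both $V$ and $V_\theta$ lie in $\mathcal C$, and $\mathbb EZ=(1-\gamma)Z_\theta$. For all $A\in\mathcal C$,

$$\tau(AV)=\tau(AZ)=(1-\gamma)\tau(AZ_\theta)=(1-\gamma)\tau(AV_\theta).$$

Hence $V=(1-\gamma)V_\theta$, and Eq. 5 follows from Eqs. 1 and 2. ∎

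### 4.7 Suppression of recurrence by random shifts

The two upper bounds in Eq. 6 follow from Eq. 1 and $|v|\le c$. For the lower bound, consider the random variable

$$y=\lim_{t\to\infty}\|B_t\Pi\|_2/\sqrt2,\qquad\mathbb Ey^2=s_\infty^+ .$$

Lemma 2 with $h=\mathbf 1_{(0,\infty)}$ and the Cauchy–Schwarz inequality give

$$\mathbb Ey\ge\langle v_+\rangle=\frac{1-\gamma}\pi\arcsin c\ge\frac{(1-\gamma)c}\pi . \tag{17}$$

We show that this mean comes from rare realizations, which forces a large second moment.

Put $J=X-\sigma_z/2$. It commutes with $R$ and with $S\sigma_x$, while $S\sigma_z$ changes it by $\pm1$. Therefore

$$\|e^JSC_\theta e^{-J}\|\le1+c(e-1)\le e^{2c}.$$

Let $Y_t$ be the sum of the random translations up to time $t$. We have $\|e^J\Pi\|=e^{1/2}$, and $J\ge1/2$ on the right half-line. It follows that $\|B_t\Pi\|\le e^{Y_t+2ct}$ for all $t\ge1$, so

$$y\le e^{-N},\qquad N=-\inf_{t\ge0}(Y_t+2ct).$$

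The walk $Y_t+2ct$ has bounded independent increments and positive drift, so $\mathbb EN<\infty$. Conditioning on its first increment $\xi$ gives Lindley's recursion $N=(N'-\xi)_+$ [19]. Here $N'$ has the law of $N$ and is independent of $\xi$.

Set $w=(\xi-N')_+\in[0,3]$. Then

$$N=N'-\xi+w,\qquad e^{-N/2}=e^{(\xi-N')/2}-(e^{w/2}-1).$$

The first identity gives $\mathbb Ew=2c$. The second, with $e^{w/2}-1\le5w/4$ on $[0,3]$, gives

$$\mathbb Ee^{-N/2}\,\big(\mathbb Ee^{\xi/2}-1\big)\le5c/2 .$$

Since $\mathbb Ee^{\xi/2}-1\ge\gamma(\cosh\frac12-1)\ge\gamma/8$, we obtain $\mathbb Ey^{1/2}\le20c/\gamma$. Hölder's inequality and Eq. 17 now yield

$$s_\infty^+=\mathbb Ey^2\ge\frac{(\mathbb Ey)^3}{(\mathbb Ey^{1/2})^2}\ge\frac{\gamma^2(1-\gamma)^3}{400\pi^3}\,c .$$

The left half-line obeys the same bound, using $-J$ in place of $J$. This completes the proof of Corollary 2. ∎

## References

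1. G. Pólya, *Math. Ann.* **84**, 149 (1921).
2. M. Štefaňák, I. Jex, T. Kiss, *Phys. Rev. Lett.* **100**, 020501 (2008).
3. F. A. Grünbaum, L. Velázquez, A. H. Werner, R. F. Werner, *Commun. Math. Phys.* **320**, 543 (2013).
4. T. Nitsche et al., *Sci. Adv.* **4**, eaar6444 (2018); arXiv:1803.04712.
5. A. Ambainis, E. Bach, A. Nayak, A. Vishwanath, J. Watrous, *Proc. 33rd ACM STOC*, 37 (2001).
6. J. Bourgain, F. A. Grünbaum, L. Velázquez, J. Wilkening, *Commun. Math. Phys.* **329**, 1031 (2014).
7. M. Sabri, E. Segawa, M. Štefaňák, Conditional limit measure of one-dimensional quantum walk with absorbing sink, arXiv:1807.02765.
8. S. L. Carvalho, L. F. Guidi, C. F. Lardizabal, Site recurrence of open and unitary quantum walks on the line, arXiv:1607.07218.
9. T. S. Jacq, C. F. Lardizabal, Homogeneous open quantum walks on the line: criteria for site recurrence and absorption, arXiv:2010.03085.
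10. M. Štefaňák, V. Potoček, İ. Yalçınkaya, A. Gábris, I. Jex, *Quantum* **10**, 1982 (2026); arXiv:2501.08674.
11. F. Spitzer, *Principles of Random Walk* (Van Nostrand, 1964), §4; for stationary increments, R. Durrett, *Probability: Theory and Examples*, 5th ed. (Cambridge, 2019), §6.3.
12. N. Konno, *Quantum Inf. Process.* **1**, 345 (2002).
13. G. Grimmett, S. Janson, P. F. Scudo, *Phys. Rev. E* **69**, 026119 (2004).
14. A. Ahlbrecht, H. Vogts, A. H. Werner, R. F. Werner, *J. Math. Phys.* **52**, 042201 (2011).
15. A. Suzuki, *Quantum Inf. Process.* **15**, 103 (2016).
16. M. Reed, B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980).
17. A. Kitaev, *Ann. Phys.* **321**, 2 (2006), Appendix C.
18. I. Guarneri, *Europhys. Lett.* **10**, 95 (1989).
19. D. V. Lindley, *Proc. Cambridge Philos. Soc.* **48**, 277 (1952).

## Supplementary material

### The classical inequality

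Eq. 8 follows from the standard last-visit count [11]. The number of distinct sites among $x_0,\dots,x_T$ is

$$\sum_{s=0}^T\mathbf 1\{x_t\ne x_s\text{ for all }s<t\le T\}.$$

For stationary increments its mean is $1+\sum_{t=1}^Ts_t$. A nearest-neighbor path from the origin visits at least $1+|x_T|$ sites, which proves the inequality.

### Eight steps of the Hadamard walk

Multiply the amplitudes at time $t$ by $2^{t/2}$. A pair $(a,b)$ of right and left amplitudes at $x$ then sends $a+b$ to the right component at $x+1$ and $a-b$ to the left component at $x-1$. Starting from $(1,0)$ at the origin gives:

| $x$ | −8 | −6 | −4 | −2 | 0 | 2 | 4 | 6 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $t=4$ | | | (0,−1) | (1,−1) | (−1,1) | (3,1) | (1,0) | | |
| $t=6$ | | (0,−1) | (1,−3) | (1,2) | (−2,−2) | (2,3) | (5,1) | (1,0) | |
| $t=8$ | (0,−1) | (1,−5) | (3,−1) | (−3,3) | (3,−3) | (−5,1) | (9,5) | (7,1) | (1,0) |

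At $t=8$ the probabilities are $(1,26,10,18,18,26,106,50,1)/256$. The other initial basis state gives the mirror image, so $\sum_x|x|\,p(x,8)=1024/256=4$.

With the sink, the rescaled pairs at $x=1$ at times $1,3,5,7$ are $(1,0)$, $(0,1)$, $(0,0)$ and $(0,-1)$. The left half-line contributes equally. The first-return probabilities at times $2,4,6,8$ are therefore $1/2$, $1/8$, $0$ and $1/128$, and

$$\sum_{t=1}^8s_t=1+2\cdot\frac12+4\cdot\frac38+\frac{47}{128}=\frac{495}{128}<4 .$$
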